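\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\tfrac{d}{dt}}
\newcommand{\wQ}{\widehat{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Pressure-free boundary estimates]{Boundary conditions admitting pressure-free estimates for nonstationary Stokes equations}
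\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary conditions under which the velocity gradient of a nonstationary Stokes flow can be estimated near the boundary without the pressure. A pointwise linear condition compatible with the energy inequality confines the velocity to a subspace $V$ and prescribes the component of the traction in $V$. We prove that local gradient estimates hold if and only if $V$ is the tangent space or contains the normal. The same condition decides whether a force in divergence form controls the pressure in Lebesgue spaces. The estimates are obtained in mixed norms, near $C^{1,1}$ boundaries, for a class of viscosity tensors that are measurable in time and have small mean oscillation in space. For constant viscosity, the number of derivatives that can be estimated is $0$, $1$, $2$, or $\infty$, and we identify the boundary conditions in each class.
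\end{abstract}

\maketitle

\section{Introduction}

We study regularity up to the boundary for the nonstationary Stokes equations
\begin{equation}\label{eq:S}
\partial_tu-\Div(ADu)+\nabla p=\Div F+f,\qquad \Div u=g
\end{equation}
in a domain $\Omega\subset\R^d$, $d\ge2$, with a viscosity tensor $A=A(t,x)$. On a part $\Gamma$ of the boundary we impose
\begin{equation}\label{eq:BC}
u\in V,\qquad (ADu+F-pI)n+Ku\in V^\perp .
\end{equation}
Here $n$ is the outer unit normal, $V(x)$ is a subspace of $\R^d$, and $K(t,x)$ is a matrix. Every pointwise linear condition compatible with the energy inequality has this form (Remark \ref{rem:main}). Examples are the no-slip condition ($V=\{0\}$), the Navier and Lions conditions ($V=n^\perp$), the traction and do-nothing conditions ($V=\R^d$), and pressure conditions ($V=\R n$). Walls that allow slip in some directions only and oblique outlets are also included. See Bothe--K\"ohne--Pr\"uss \cite{BKP} for the global theory of strong solutions under many such conditions.

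Serrin \cite{Se} observed that $c(t)\nabla\phi(x)$ solves the classical Stokes equations for every harmonic $\phi$ and every $c$. Thus the velocity gives no local control of the pressure. In the interior, it nevertheless controls its own spatial derivatives; see Chen--Strain--Tsai--Yau \cite{CSTY} and Wolf \cite{W}. Dong--Phan \cite{DP} and Dong--Kwon \cite{DKw1} proved such estimates in mixed norms for operators $D_i(a^{ij}D_j)$ and $a^{ij}D_{ij}$ whose coefficients are measurable in $t$ and have small mean oscillation in $x$. Their proofs use the vorticity equation, which is not available for a general tensor \cite[Remark 4.2]{DKw1}.

Near the boundary the picture depends on the boundary condition. For the no-slip condition, Kang \cite{Ka} and Seregin--\v Sver\'ak \cite{SS} found solutions with unbounded gradient, and Chang--Kang \cite{CK1,CK2} disproved the pressure-free gradient estimates. For the Lions condition, Hessian estimates were proved by Dong--Kim--Phan \cite{DKP} and Dong--Kwon \cite{DKw1} on flat boundaries, and by Dong--Kwon \cite{DKw2} on curved ones. For the Navier condition and constant viscosity, Chen--Liang--Tsai proved gradient estimates on flat \cite{CLT1} and $C^{1,1}$ \cite{CLT3} boundaries, and showed that Hessian estimates fail on a flat boundary with positive friction \cite{CLT2}. A similar contrast is known for the global problem with a force $\Div F$. Under the no-slip condition the pressure contains the time derivative of a harmonic function (Koch--Solonnikov \cite{KS}), while under the Navier condition it is integrable (Bul\'{\i}\v cek--M\'alek--Rajagopal \cite{BMR}).

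In \cite[Section 1]{DKw1} it is asked which boundary conditions yield boundary derivative estimates. The purpose of this paper is to answer this question for the whole class \eqref{eq:BC}. The answer for the gradient is
\begin{equation}\label{eq:star}
V(x)=n(x)^\perp\quad\text{or}\quad n(x)\in V(x)\qquad\text{at every }x\in\Gamma. \tag{$\star$}
\end{equation}
Under \eqref{eq:star}, the boundary Caccioppoli inequality holds for every bounded measurable elliptic tensor. Its mixed-norm versions hold under a mean oscillation assumption (Theorem \ref{thm:A}), and the Cauchy problem is then solvable with a pressure in $L_{s,q}$ (Theorem \ref{thm:B}). If \eqref{eq:star} fails, both conclusions fail for every time-independent tensor (Theorem \ref{thm:C}). For constant viscosity we also classify the estimates of all higher orders (Theorem \ref{thm:D}). To our knowledge, the local estimates are new for all conditions with $n\in V$ even when the viscosity is constant, and they are new for the Navier condition when the viscosity is variable.

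We outline the proofs. Condition \eqref{eq:star} says that the Helmholtz projection preserves the constraint $u\in V$. This allows us to replace the cutoff of a local solution by a global solution, with an error of lower order that does not involve the pressure. The construction is related to the local pressure projection of Wolf \cite{W}. It reduces local estimates to global ones, which we prove by freezing the coefficients in $x$ as in Krylov \cite{Kr}. For the frozen problem we do not use the vorticity. We estimate tangential derivatives first and recover the normal derivative from a parabolic system for the tangential velocity. The nonlocal part of the solution is bounded by a tail, as in the work of Tolksdorf \cite{To} on the resolvent, and a good-$\lambda$ argument in the spirit of Caffarelli--Peral \cite{CP} finishes the proof. For the converse, we show that rapidly oscillating solutions approach Serrin's potential flows. An estimate of order $k$ then forces these flows to satisfy all boundary identities of order less than $k$.

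Section \ref{sec:2} contains the main results, and Section \ref{sec:3} the preliminaries. The localization is carried out in Section \ref{sec:4}. Sections \ref{sec:5} and \ref{sec:6} treat the half-space with simple and variable coefficients. The main theorems are proved in Sections \ref{sec:7}, \ref{sec:8}, and \ref{sec:9}.

\section{Notation and main results}\label{sec:2}

\subsection{Notation and assumptions}
We write $L_{s,q}=L_s(dt;L_q(dx))$ and $W^{0,k}_{s,q}=L_s(dt;W^k_q)$, with one index if $s=q$. The spatial $L_2$ pairing is $(\cdot,\cdot)$, the spatial $L_q$ norm is $\|\cdot\|_q$, and $(h)_Q$ is the average of $h$ over $Q$. We set $(Du)^{ij}=D_ju^i$ and $Q_r(t_0,x_0)=(t_0-r^2,t_0)\times B_r(x_0)$. The orthogonal projection onto a subspace $V$ is $\Pi_V$.

Throughout, $\Omega$ is a bounded $C^{1,1}$ domain, $\Gamma$ is a connected open subset of $\partial\Omega$, $\Pi_V$ is Lipschitz on $\Gamma$, and $K$ is bounded and measurable. Under \eqref{eq:star}, one of the two alternatives holds on all of $\Gamma$. A vector field is \emph{admissible} if its trace on $\Gamma$ lies in $V$. A \emph{boundary cylinder} is a set $\wQ_\rho=Q_\rho(t_0,x_0)\cap(\R\times\Omega)$ with $x_0\in\Gamma$ and $\overline{B_\rho(x_0)}\cap\partial\Omega\subset\Gamma$.

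The tensor $A$ is measurable on $\R^{d+1}$. For some $\nu\in(0,1/2]$ and all $d\times d$ matrices $\xi$,
\begin{equation}\label{eq:ell}
|A\xi|\le\nu^{-1}|\xi|,\qquad A\xi:\xi\ge\nu\big|\tfrac12(\xi+\xi^T)\big|^2 .
\end{equation}
We put $\fa(u,\varphi)=(ADu,D\varphi)+\int_\Gamma Ku\cdot\varphi$.

\begin{definition}
Let $1<q_0<\infty$ and $F,f,g\in L_{q_0}(\wQ_\rho)$. An admissible field $u\in W^{0,1}_{q_0}(\wQ_\rho)$ is a \emph{weak solution} of \eqref{eq:S}--\eqref{eq:BC} in $\wQ_\rho$ if $\Div u=g$ and
\[
\ddt(u,\varphi)+\fa(u,\varphi)+(F,D\varphi)=(f,\varphi)
\]
as distributions in $t$, for all admissible divergence-free $\varphi\in W^1_{q_0'}(\Omega)$ supported in $B_\rho(x_0)$.
\end{definition}

A \emph{simple tensor} is a measurable $\bar A=\bar A(t)$ satisfying \eqref{eq:ell}. If $n\in V$ and $1<\dim V<d$, and only in this case, we require in addition that $\bar A$ be independent of $t$ or satisfy
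\begin{equation}\label{eq:dec}
\bar A(\xi\otimes e):(\xi'\otimes e)=0\quad\text{whenever $\xi,\xi',e\in\R^d$ are mutually orthogonal.}
\end{equation}
The operators $D_i(a^{ij}D_j)$ of \cite{DP,DKw1} and all isotropic tensors satisfy \eqref{eq:dec}.

\begin{assumption}[$\delta$]\label{as}
There is $R_0>0$ such that for every cylinder $Q=Q_r(t_0,x_0)$ with $r<R_0$ there is a simple tensor $\bar A$ with $(|A-\bar A|)_Q\le\delta$.
\end{assumption}

\subsection{Main results}

\begin{theorem}\label{thm:A}
Suppose that \eqref{eq:star} holds, and let $1<q_0,s,q<\infty$. There is $\delta=\delta(d,\nu,q_0,s,q)>0$ such that, under Assumption \ref{as} $(\delta)$, every weak solution $u\in W^{0,1}_{q_0}(\wQ_\rho)$ in a boundary cylinder satisfies
\begin{equation}\label{eq:main}
\|u\|_{W^{0,1}_{s,q}(\wQ_{\rho/2})}\le N\Big(\|u\|_{L_{s,1}(\wQ_\rho)}+\big\||F|+|f|+|g|\big\|_{L_{s,q}(\wQ_\rho)}\Big).
\end{equation}
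In particular, the left-hand side is finite if the right-hand side is. The constant $N$ depends only on $d,\nu,q_0,s,q,R_0,\rho,\Omega,V$, and $\|K\|_{L_\infty}$. The same estimate holds in interior cylinders. If $q_0=s=q=2$, Assumption \ref{as} is not needed.
\end{theorem}

Next let $\Gamma=\partial\Omega$, $f=g=0$, and $0<T<\infty$. A pair $(u,p)\in W^{0,1}_{s,q}\times L_{s,q}$ on $(0,T)\times\Omega$ \emph{solves the Cauchy problem} if $u$ is admissible and divergence-free and, after extension by zero to $t<0$,
\begin{equation}\label{eq:pair}
\ddt(u,\varphi)+\fa(u,\varphi)+(F,D\varphi)=(p,\Div\varphi)\quad\text{for all admissible }\varphi\in W^1_{q'}(\Omega).
\end{equation}

\begin{theorem}\label{thm:B}
Suppose that \eqref{eq:star} holds on $\Gamma=\partial\Omega$, and let $1<s,q<\infty$. There is $\delta=\delta(d,\nu,s,q)>0$ such that, under Assumption \ref{as} $(\delta)$, the Cauchy problem has a solution for every $F\in L_{s,q}((0,T)\times\Omega)$, with
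\begin{equation}\label{eq:glob}
\|u\|_{W^{0,1}_{s,q}}+\|p\|_{L_{s,q}}\le N\|F\|_{L_{s,q}} .
\end{equation}
The solution is unique, except that a function of $t$ may be added to $p$ if $V=n^\perp$.
\end{theorem}

The converse requires no spatial regularity of the coefficients.

\begin{theorem}\label{thm:C}
Let $A$ and $K$ be independent of $t$, and let $1<s,q<\infty$. Each of the following properties implies \eqref{eq:star}.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every boundary cylinder there is $N$ such that
\[
\|Du\|_{L_{1,q}(\wQ_{\rho/2})}\le N\|u\|_{L_{\infty,2}(\wQ_\rho)}
\]
for all weak solutions $u\in W^{0,1}_2(\wQ_\rho)$ with $F=f=g=0$.
\item $\Gamma=\partial\Omega$, and for all $F\in C_0^\infty((0,T)\times\Omega)$ the energy solution with zero initial value has a pressure satisfying \eqref{eq:pair} and \eqref{eq:glob}, with $N$ independent of $F$.
\end{enumerate}
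\end{theorem}

Finally, consider the classical system $ADu=Du+\theta(Du)^T$ with $-1<\theta\le1$. Let $\Omega$, $V$, and $K=K(x)$ be smooth. Let $S$ be the shape operator, $S\tau=\partial_\tau n$, and put $\beta=n\cdot Kn-(1+\theta)\tr S$. Define the index of the boundary condition by
\[
m=\begin{cases}
\infty&\text{if $V=n^\perp$ and $\Pi_VK=(1+\theta)S$ on $V$, or if $V=\R n$ and $\beta\equiv0$},\\
2&\text{if $V=\R n$ and $\beta\not\equiv0$},\\
1&\text{in all other cases in which \eqref{eq:star} holds},\\
0&\text{if \eqref{eq:star} fails}.
\end{cases}
\]
The two conditions in the first line are the Lions condition $u\cdot n=0$, $(Du-Du^T)n=0$ and the condition $\Pi_{n^\perp}u=0$, $p=0$. They correspond to the absolute and relative conditions of Hodge theory.

\begin{theorem}\label{thm:D}
Let $k\ge1$ be an integer and $1<s,q<\infty$. The estimate
\begin{equation}\label{eq:k}
\|u\|_{W^{0,k}_{s,q}(\wQ_{\rho/2})}\le N\|u\|_{L_{s,1}(\wQ_\rho)}
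\end{equation}
holds in every boundary cylinder for all weak solutions with $F=f=g=0$ if and only if $k\le m$. If $m\ge2$, then \eqref{eq:k} with $k=2$ also holds for $F=0$ and general $f,g$, with $\|f\|_{L_{s,q}(\wQ_\rho)}+\|g\|_{W^{0,1}_{s,q}(\wQ_\rho)}$ added on the right.
\end{theorem}

\begin{remark}\label{rem:main}
(i) Let $\mathcal R\subset\R^d\times\R^d$ be a $d$-dimensional space of pairs $(u,\sigma)$ of velocities and tractions on which $u\cdot\sigma\le C|u|^2$. Let $V$ be its projection to the first factor. If $(0,\sigma_0)\in\mathcal R$, adding multiples of this pair shows that $\sigma_0\perp V$. By counting dimensions, these $\sigma_0$ fill $V^\perp$. Hence $\mathcal R$ is given by \eqref{eq:BC} for some $K$.

(ii) The traction condition has index exactly $1$. The condition of zero tangential velocity and zero normal stress has index $\infty$ on a minimal surface and index $2$ on any other surface. Partial slip and oblique outlets have index $0$, like the no-slip condition.

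(iii) We do not know whether the extra requirement on simple tensors for $1<\dim V<d$ can be dropped. It is void if $d=2$, and it plays no role in the Caccioppoli inequality or in Theorems \ref{thm:C} and \ref{thm:D}.
\end{remark}

\section{Preliminaries}\label{sec:3}

\subsection{The Helmholtz projection in the half-space}
Let $\Hs=\{x_d>0\}$. Let $V$ be a fixed subspace with either
\[
\text{(N)}\quad V=e_d^\perp\qquad\text{or}\qquad\text{(D)}\quad e_d\in V .
\]
Let $E_q$ be the space of admissible fields in $W^1_q(\Hs)$. Let $E^0_q\subset E_q$ consist of the fields whose trace is tangential in case (N) and normal in case (D). For a function $h$ on $\Hs$, let $\tilde h$ be its even extension in case (N) and its odd extension in case (D). Vector fields are extended with the parity of $\nabla\tilde h$. The operators
\[
\QQ z=\nabla\Delta^{-1}\Div\tilde z,\qquad \PP=I-\QQ
\]
are orthogonal projections in $L_2(\Hs)$ and are bounded in $L_q(\Hs)$ for $1<q<\infty$. Let $z\in W^1_q(\Hs)$, and in case (N) let $z^d=0$ on $\partial\Hs$. Then $\Div\tilde z$ is the extension of $\Div z$. Hence
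\begin{equation}\label{eq:Q}
\QQ z\in E^0_q,\qquad\|D\QQ z\|_q\le N\|\Div z\|_q .
\end{equation}
In particular, $\PP$ is bounded in $E_q$.

Let $R$ be a Lipschitz matrix field on $\Hs$ and $A_1$ a measurable tensor such that
\begin{equation}\label{eq:R}
\|R-I\|_{W^1_\infty}+\|A_1\|_{L_\infty}\le\eps,\qquad R\text{ preserves $\R e_d$ and $e_d^\perp$ on }\partial\Hs .
\end{equation}
Only finitely many exponents will occur in each argument, and $\eps$ is always small in terms of them and of $d,\nu$. The matrices $R^{\pm1}$ and $R^T$ preserve $E^0_q$, and \eqref{eq:Q} applies to $Rz$ for $z\in E_q$. Thus a Neumann series defines
\begin{equation}\label{eq:QR}
\QQ_R=R^T\big(I+\QQ(RR^T-I)\big)^{-1}\QQ R,\qquad\PP_R=I-\QQ_R
\end{equation}
on $L_q$ and on $E_q$, and $\|\QQ_R-\QQ\|\le N\eps$ in both spaces. The series shows that $\QQ_R$ is symmetric. Since $\QQ R\QQ_R=\QQ R$, it is a projection with the same kernel as $\QQ R$. Consequently
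\[
X^R_q:=\{z\in E_q:\Div(Rz)=0\}=\PP_RE_q .
\]
We write $X_q=X_q^I$.

A \emph{standard cylinder} is a set $Q=Q_\rho(t_0,x_0)\cap(\R\times\Hs)$ with $x_0\in\partial\Hs$ or $B_\rho(x_0)\subset\Hs$. The cylinder with the same $(t_0,x_0)$ and radius $\lambda\rho$, intersected with $\R\times\Hs$, is denoted by $Q_\lambda$. By covering, an estimate between $Q_{1/2}$ and $Q$ for all standard cylinders gives an estimate between any $Q_\lambda$ and $Q_{\lambda'}$ with $\lambda<\lambda'$. We use this without comment.

The system we consider in the half-space is
\begin{equation}\label{eq:H}
\Div(Ru)=g,\qquad\ddt(u,\varphi)+\big((A+A_1)Du+F,D\varphi\big)=(f,\varphi),
\end{equation}
for admissible $u\in W^{0,1}_{q_0}$ and all $\varphi\in X^R_{q_0'}$. For local solutions, $\varphi$ is supported in the ball in question. Lower-order terms are included in the data through the bounds
\begin{equation}\label{eq:low}
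|F|+|g|\le\Phi+N_0|u|,\qquad|f|\le\Phi+N_0(|u|+|Du|)
\end{equation}
with a given function $\Phi$. Conditions \eqref{eq:R} and \eqref{eq:low} survive the dilations $u\mapsto u(\rho^2t,\rho x)$ with $\rho\le1$, with $\Phi$ replaced by $\rho\Phi(\rho^2t,\rho x)$.

\subsection{Flattening}\label{sub:flat}
Let $x_0\in\Gamma$. After a rigid motion and a dilation by a small factor, $x_0=0$ and $\Omega\cap B_5=\{x_d>\varrho(x')\}\cap B_5$. Here $\varrho(0)=0$, $\nabla\varrho(0)=0$, and $\|\varrho\|_{C^{1,1}(\R^{d-1})}$ is as small as we wish. The same is true of the Lipschitz constant of $\Pi_V$. Let $\varrho^{(h)}$ be the mollification of $\varrho$ at scale $h$. Similarly to \cite{DKw2}, put
\[
\Psi(y)=(y',\varrho(y'))+y_d\big(-\nabla\varrho^{(y_d)}(y'),1\big).
\]
Then $\|D\Psi-I\|_{W^1_\infty}\le N\|\varrho\|_{C^{1,1}}$, $\Psi$ maps $\Hs$ onto $\{x_d>\varrho\}$, and $D_d\Psi$ is parallel to $n$ on $\partial\Hs$.

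Assume \eqref{eq:star}. Let $\Pi_1,\Pi_2,\Pi_3$ be the projections onto $\R n$, onto $V\cap n^\perp$, and onto the orthogonal complement of these two spaces. They are Lipschitz. Let $O(y')$ be the orthogonal factor in the polar decomposition of $\sum_i\Pi_i(\Psi(y',0))\Pi_i(0)$. It is close to $I$ in $W^1_\infty$, and $Oe_d=-n$, $OV(0)=V$. With $\jmath=\det D\Psi$, substitute
\[
u\circ\Psi=\jmath^{-1/2}Ov,\qquad R=\jmath^{1/2}(D\Psi)^{-1}O,
\]
and transform test fields in the same way. This preserves the $L_2$ pairing, and the Piola identity gives $\Div(Rv)=\jmath\,(\Div u)\circ\Psi$. The boundary integral becomes
\[
\int_{\partial\Hs}\hat Kv\cdot\varphi=-\int_\Hs D_d(\hat Kv\cdot\varphi)
\]
with a bounded matrix $\hat K(t,y')$. We cut off $R-I$ and the error $A_1$ in the principal part outside $B_3$. Then $v$ solves \eqref{eq:H} in $B_3\cap\Hs$ with the tensor $A\circ\Psi$ and the subspace $V(0)$. Moreover, \eqref{eq:R} holds with $\eps$ as small as we wish, and \eqref{eq:low} holds with $\Phi=N(|F|+|f|+|g|)\circ\Psi$.

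\subsection{Three lemmas}
For $1<s_1\le s<\infty$ and $1<q_1\le q<\infty$, put
\begin{equation}\label{eq:gamma}
\gamma=\frac12-\frac d2\Big(\frac1{q_1}-\frac1q\Big)-\Big(\frac1{s_1}-\frac1s\Big).
\end{equation}
Let $\Delta_V$ be the Laplacian in $\Hs$ with the Neumann condition on the components in $V$ and the Dirichlet condition on those in $V^\perp$.

\begin{lemma}\label{lem:emb}
Let $\gamma>0$, and let $J$ be an interval of length $\tau\le1$. If $z\in L_{q_0}(J;E_{q_0})$ for some $q_0>1$ and $z$ has zero initial value, then
\[
\|z\|_{L_{s,q}}\le N\tau^\gamma\big(\|Dz\|_{L_{s_1,q_1}}+\|\partial_tz\|_{L_{s_1}(J;E_{q_1'}^*)}\big).
\]
\end{lemma}

\begin{proof}
By reflection, the norm of $e^{t\Delta_V}:E_{q_1'}^*\to L_q$ is at most $Nt^{-1/2-(d/2)(1/q_1-1/q)}$ for $t\le1$. Apply Duhamel's formula to $\partial_tz-\Delta_Vz$ and use Young's inequality in $t$.
\end{proof}

For a standard cylinder $Q=J\times B^+$ of radius $1$, define
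\[
[u]=\sup\{|(u,\varphi)|:\varphi\in C_0^\infty(B^+),\ \|\varphi\|_{C^2}\le1\}\le\|u\|_{L_1(B^+)} .
\]
The next lemma is a form of the absorption lemma of Simon \cite{Si}.

\begin{lemma}\label{lem:abs}
Let $u\in W^{0,1}_{s,q}(Q_{3/4})$. Suppose that for every $\kappa>0$ and every standard cylinder $Q'\subset Q_{3/4}$ of radius $\rho$,
\[
\|Du\|_{L_{s,q}(Q'_{1/2})}\le\kappa\|Du\|_{L_{s,q}(Q')}+N_\kappa\big(\rho^{-1}\|u\|_{L_{s,q}(Q')}+\Lambda\big).
\]
Then $\|u\|_{W^{0,1}_{s,q}(Q_{1/2})}\le N(\|[u]\|_{L_s(J)}+\Lambda)$.
\end{lemma}

\begin{proof}
By Ehrling's lemma on a ball and a half-ball, and by scaling, there is $b=b(d,q)>0$ such that
\[
\rho^{-1}\|u\|_{L_{s,q}(Q')}\le\kappa'\|Du\|_{L_{s,q}(Q')}+N_{\kappa'}\rho^{-b}\|[u]\|_{L_s(J)}\quad\text{for all }\kappa'>0.
\]
Let $\Theta<\infty$ be the supremum of $\rho^b\|Du\|_{L_{s,q}(Q'')}$ over all cylinders $Q''$ of radius $\rho$, centered in $\R\times\overline\Hs$, with $Q''_2\subset Q_{3/4}$. Each $Q''$ is covered by $N(d)$ sets $Q'_{1/2}$, where $Q'$ is standard, has radius between $\rho/100$ and $\rho/4$, and $Q'_2\subset Q''_2$. Hence
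\[
\Theta\le N(\kappa+\kappa'N_\kappa)\Theta+N_{\kappa,\kappa'}\big(\|[u]\|_{L_s(J)}+\Lambda\big).
\]
Choose $\kappa$ and then $\kappa'$ small, and cover $Q_{1/2}$.
\end{proof}

Let $M$ be the uncentered maximal operator of $\mathcal X=(-\infty,t_2)\times\Hs$ with the parabolic distance. It is bounded in $L_{s,q}$ for $1<s,q<\infty$ \cite{DK18}.

\begin{lemma}\label{lem:AM}
Let $0\le h\in L_1(\mathcal X)$ and $\mathcal G\ge0$. Suppose that on each ball $\mathcal Q\subset\mathcal X$ we have $h\le h_1+h_2$ with $h_1,h_2\ge0$ and
\[
(h_1)_{\mathcal Q}\le\inf_{\mathcal Q}\mathcal G,\qquad(h_2^r)_{\mathcal Q}^{1/r}\le N_r\big(\inf_{\mathcal Q}Mh+\inf_{\mathcal Q}\mathcal G\big)\quad\text{for all }r<\infty .
\]
Then $\|h\|_{L_{s,q}}\le N\|\mathcal G\|_{L_{s,q}}$ for $1<s,q<\infty$.
\end{lemma}

\begin{proof}
By Auscher--Martell \cite[Theorem 3.1 and Section 5]{AM}, the hypotheses give $\|h\|_{L_q(\mathsf w)}\le N\|\mathcal G\|_{L_q(\mathsf w)}$ for all Muckenhoupt weights $\mathsf w$. Take $\mathsf w=\mathsf w(t)\in A_q(\R)$ and apply the Rubio de Francia extrapolation theorem \cite[Theorem 2.5]{DK18} to the pair $\|h(t)\|_q$, $\|\mathcal G(t)\|_q$.
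\end{proof}

\section{Localization without the pressure}\label{sec:4}

Let $Q=J\times B^+$ be a standard cylinder of radius $1$, where $B^+=B\cap\Hs$ and $B=B_1(x_0)$. Fix $\eta\in C_0^\infty(B)$, radial about $x_0$, with $\eta=1$ on $B_{7/8}(x_0)$. Let $\cB$ be the Bogovski\u\i\ operator of $B$ with a radial kernel. It preserves compact supports, and $\Div\cB h=h$ if $\int_Bh=0$. Both $\cB$ and its adjoint $\cB^*$ map $L_q(B)$ boundedly into $W^1_q(B)$ for $1<q<\infty$; see Costabel--McIntosh \cite{CM}. If $x_0\in\partial\Hs$, both commute with the reflection in $\partial\Hs$, and we apply them to the extensions defined in Section \ref{sec:3}. Put
\[
\cT\varphi=\eta\varphi-R^{-1}\cB(R\varphi\cdot\nabla\eta),\qquad\cT^*u=\eta u-\phi R^T\nabla\eta,\qquad\phi=\cB^*(R^{-T}u).
\]
The operators $\cT$ and $\cT^*$ are adjoint and bounded in $L_q$. Also $D\cT\varphi=\eta D\varphi+\cT_1\varphi$, where $\cT_1$ is bounded in $L_q$.

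If $\varphi\in X^R_q$, the extension of $R\varphi\cdot\nabla\eta$ has mean zero, and parity gives $\cB(R\varphi\cdot\nabla\eta)\in E^0_q$. So $\cT\varphi\in X^R_q$, with support in $B$. Furthermore, $\phi R^T\nabla\eta\in E^0_q$ if $u\in L_q(B^+)$. Indeed, on $\partial\Hs$ the field $R^T\nabla\eta$ is tangential, and in case (D) the function $\phi$ vanishes there. Let
\[
\|u\|_{-1,q}=\sup\{|(u,\varphi)|:\|\varphi\|_{W^1_{q'}(\Hs)}\le1,\ \operatorname{supp}\varphi\subset B\}.
\]

\begin{lemma}\label{lem:loc}
Let $u$ solve \eqref{eq:H} in $Q$, and put $w=\PP_R\cT^*u$ and $G=(A+A_1)Du+F$. Then $w\in L_{q_0}(J;X^R_{q_0})$, and for a.e.\ $t$, with the norms on the right taken over $B^+$,
\begin{align}
\|\eta u-w\|_{W^1_q(\Hs)}&\le N(\|u\|_q+\|g\|_q),\label{eq:w1}\\
\|\eta u-w\|_{L_q(\Hs)}&\le N(\|u\|_{-1,q}+\|g\|_q).\label{eq:w0}
\end{align}
For all $\varphi\in E_{q_0'}$,
\begin{equation}\label{eq:wt}
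\ddt(w,\varphi)=-(G,\eta D\PP_R\varphi+\cT_1\PP_R\varphi)+(f,\cT\PP_R\varphi).
\end{equation}
\end{lemma}

\begin{proof}
We have $\eta u-w=\QQ_R(\eta u)+\PP_R(\phi R^T\nabla\eta)$ and $\Div(\eta Ru)=\eta g+Ru\cdot\nabla\eta$. So \eqref{eq:w1} follows from \eqref{eq:Q}, \eqref{eq:QR}, and the bound for $\cB^*$.

For \eqref{eq:w0}, the bound for $\cB$ gives $\|\phi\nabla\eta\|_q\le N\|u\|_{-1,q}$ by duality. To estimate $\QQ(\eta Ru)$, test it with $\nabla\chi\in\QQ L_{q'}$. Normalize $\chi$ to vanish on $\partial\Hs$ if $x_0\in\partial\Hs$ in case (D), and to have mean zero in $B^+$ otherwise. By the Poincar\'e inequality,
\[
|(\eta Ru,\nabla\chi)|=|(\eta g,\chi)+(u,\chi R^T\nabla\eta)|\le N(\|g\|_q+\|u\|_{-1,q})\|\nabla\chi\|_{q'} .
\]
Finally, $(w,\varphi)=(u,\cT\PP_R\varphi)$, and $\cT\PP_R\varphi$ is a test field for \eqref{eq:H} in $Q$. This proves \eqref{eq:wt}.
\end{proof}

Let $\vartheta(t)$ be a cutoff that vanishes near the initial time. By \eqref{eq:wt}, $\vartheta w$ solves \eqref{eq:H} in the whole half-space, with zero initial value, $g=0$, and the data
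\[
F_1=\vartheta\big(\eta F+(A+A_1)(\eta Du-Dw)\big),\qquad f_1=\vartheta'\cT^*u+\vartheta(\cT^*f-\cT_1^*G).
\]
Under \eqref{eq:low}, the estimate \eqref{eq:w1} gives
\begin{equation}\label{eq:data}
\|F_1\|_q\le N(\|u\|_q+\|\Phi\|_q),\qquad\|f_1\|_q\le N\big((1+|\vartheta'|)\|u\|_q+\|Du\|_q+\|\Phi\|_q\big).
\end{equation}

\begin{proposition}\label{prop:loc}
Suppose that on time intervals of length $\tau\le1$, the solutions $z$ of \eqref{eq:H} in the whole half-space with $g=0$ and zero initial value satisfy
\begin{equation}\label{eq:G}
\|Dz\|_{L_{s,q}}\le N\big(\|F\|_{L_{s,q}}+\tau^{1/2}\|f\|_{L_{s,q}}\big).
\end{equation}
Suppose that this holds uniformly for all translates in $(t,x')$ and all dilates with $\rho\le1$ of the coefficients. If $u\in W^{0,1}_{s,q}(Q_{3/4})$ solves \eqref{eq:H} in $Q$ and \eqref{eq:low} holds, then
\[
\|u\|_{W^{0,1}_{s,q}(Q_{1/2})}\le N\big(\|u\|_{L_{s,1}(Q)}+\|\Phi\|_{L_{s,q}(Q)}\big).
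\]
If $q_0=s=q=2$, then \eqref{eq:G} always holds.
\end{proposition}

\begin{proof}
Rescale a standard cylinder $Q'\subset Q_{3/4}$ to radius $1$, and let $\tau\le1/2$. On a window $(t-\tau,t)$, choose $\vartheta$ equal to $1$ on the upper half, with $|\vartheta'|\le4/\tau$. Apply \eqref{eq:G} to $\vartheta w$ and use \eqref{eq:w1} and \eqref{eq:data}. Summing the $s$-th powers over windows of bounded overlap, we get
\[
\|Du\|_{L_{s,q}(Q'_{1/2})}\le N\tau^{1/2}\|Du\|_{L_{s,q}(Q')}+N\tau^{-1/2}\|u\|_{L_{s,q}(Q')}+N\|\Phi\|_{L_{s,q}(Q')} .
\]
Now scale back and use Lemma \ref{lem:abs}. For $q_0=s=q=2$, \eqref{eq:G} is the energy inequality, by \eqref{eq:ell} and Korn's inequality $\|Dz\|_2\le N\|Dz+Dz^T\|_2$ in $\Hs$.
\end{proof}

\section{Stokes equations with simple coefficients}\label{sec:5}

In this section $R=I$, $A_1=0$, and $D'$ denotes the tangential derivatives.

\begin{lemma}\label{lem:model}
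Let $A$ be a simple tensor and $Q$ a standard cylinder of radius $1$. Let $u\in W^{0,1}_2(Q)\cap L_{\infty,2}(Q)$ solve \eqref{eq:H} with $F=f=g=0$. Then for every $r<\infty$,
\[
\|Du\|_{L_r(Q_{1/2})}\le N(d,\nu,r)\operatorname*{ess\,sup}_t\,[u(t)] .
\]
\end{lemma}

\begin{proof}
By scaling and Lemma \ref{lem:abs}, it suffices to prove for all $r\ge2$ and all such solutions that
\begin{equation}\label{eq:Mr}
\|u\|_{W^{0,1}_r(Q_{1/2})}\le N\Lambda,\qquad\Lambda=\|u\|_{L_{r,2}(Q)} .
\end{equation}
For $r=2$ this follows from Proposition \ref{prop:loc}. We assume it for an exponent $q\ge2$ and prove it when $0<1/q-1/r<1/(d+2)$. Tangential difference quotients of $u$ are solutions of the same class. Applying the hypothesis twice and shrinking the cylinder, we may assume that
\[
\|u\|_{W^{0,1}_q(Q)}+\|D'u\|_{W^{0,1}_q(Q)}\le N\Lambda .
\]

\emph{Step 1. Tangential derivatives.} Let $v$ be $u$ or $D_ju$ with $j<d$, and let $w_v=\PP\cT^*v$. By \eqref{eq:w1}, \eqref{eq:wt}, and Lemma \ref{lem:emb} with a cutoff in time, $\|w_v\|_{L_r(Q_{3/4})}\le N\Lambda$. Where $\eta=1$, we have $v-w_v=\QQ\cT^*v$, and the extension of this field is harmonic. By \eqref{eq:w0},
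\begin{equation}\label{eq:harm}
\|(v-w_v)(t)\|_{C^1(B_{3/4}(x_0)\cap\Hs)}\le N\|v(t)\|_{-1,2}\le N\|u(t)\|_{L_2(B^+)} .
\end{equation}
So $u$ and $D'u$ are bounded by $N\Lambda$ in $L_r(Q_{3/4})$. The same holds for $D_du^d=-\sum_{j<d}D_ju^j$.

\emph{Step 2. The normal derivative of $u'=(u^1,\dots,u^{d-1})$.} Let $w=w_u$ and $G=ADu$. Let $\varphi$ be smooth and admissible, with $\varphi^d=0$ and support in $B_{3/4}(x_0)$. By \eqref{eq:wt},
\[
\ddt(w,\varphi)+(Ge_d,D_d\varphi)=-\sum_{j<d}(Ge_j,D_j\varphi)+(\eta G,D\QQ\varphi)-(G,\cT_1\PP\varphi).
\]
Since $\varphi^d=0$, we have $D\QQ\varphi=\sum_{j<d}D_j(D^2\Delta^{-1}\tilde\varphi^j)$. After tangential integrations by parts, the right-hand side is therefore at most $N(\|G\|_q+\|D'G\|_q)\|\varphi\|_{q'}$ in absolute value.

Define a matrix $a(t)$ on $\R^{d-1}$ by $a\xi\cdot\xi'=A(\xi\otimes e_d):(\xi'\otimes e_d)$. By \eqref{eq:ell}, $a\xi\cdot\xi\ge\nu|\xi|^2/2$. The tangential part of $Ge_d$ is $aD_du'+O(|D'u|)$. With Step 1 and \eqref{eq:harm}, we obtain in $Q_{3/4}$
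\begin{equation}\label{eq:tan}
\ddt(w',\varphi)+(aD_dw',D_d\varphi)+(D'w',D'\varphi)=(h,D\varphi)+(h_0,\varphi),
\end{equation}
where $\|h\|_{L_r}+\|h_0\|_{L_q}\le N\Lambda$.

If $x_0\in\partial\Hs$, the boundary values of $w'$ and $\varphi$ lie in $V'=V\cap e_d^\perp$. Put $\Sigma=2\Pi_{V'}-I$ and extend $w'$ by $w'(x',-x_d)=\Sigma w'(x',x_d)$. Then \eqref{eq:tan} holds in the full cylinder, with $a$ replaced by $\Sigma a\Sigma$ for $x_d<0$. If $V'$ is $\{0\}$ or $\R^{d-1}$, then $\Sigma a\Sigma=a$. This is also true under \eqref{eq:dec}, which makes $a$ a multiple of the identity. In the remaining case $a$ is constant.

So $w'$ solves a strongly parabolic system in divergence form whose coefficients depend only on $t$ or only on $x_d$. For such systems, the Cauchy problem in $\R^d$ with a right-hand side $\Div h+h_0$, $h,h_0\in L_r$, is uniquely solvable in $W^{0,1}_r$ for every $1<r<\infty$ (Dong--Kim \cite{DK11a,DK11b}). A cutoff and the parabolic Sobolev embedding give the interior estimate
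\[
\|Dw'\|_{L_r(Q_{1/2})}\le N\big(\|h\|_{L_r}+\|h_0\|_{L_q}+\|w'\|_{L_r}+\|Dw'\|_{L_q}\big)\le N\Lambda,
\]
with the norms in the middle taken over $Q_{3/4}$. Together with \eqref{eq:harm}, this proves \eqref{eq:Mr}.
\end{proof}

For a global solution, the weak norm in Lemma \ref{lem:model} is controlled by a tail of the stress.

\begin{lemma}\label{lem:tail}
Let $Q=J\times B^+$ and $A$ be as above. Let $v\in L_2(J;X_2)\cap C(\overline J;L_2)$ satisfy $\ddt(v,\varphi)=-(G,D\varphi)$ for all $\varphi\in X_2$, where $G\in L_2(J\times\Hs)$ and $G=ADv$ in $Q$. Then for every $r<\infty$,
\[
\|Dv\|_{L_r(Q_{1/2})}\le N\|Dv\|_{L_1(Q)}+N\int_J\int_\Hs\frac{|G|}{(1+|x-x_0|)^{d+2}}\,dx\,dt .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C=\R^d$ if $B\subset\Hs$. Otherwise let $\mathcal C=e_d^\perp$ in case (N) and $\mathcal C=\R e_d$ in case (D). A vector in $\mathcal C$ is orthogonal to all $\varphi\in X_2$ supported in $B$, so every bounded function $J\to\mathcal C$ is a local solution.

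Choose $t_*\in J$ with $\|Dv(t_*)\|_{L_1(B^+)}\le\|Dv\|_{L_1(Q)}$. By the Poincar\'e inequality, there is a vector $c_*$, lying in $V$ if $x_0\in\partial\Hs$, with $\|v(t_*)-c_*\|_{L_1(B^+)}\le N\|Dv\|_{L_1(Q)}$. Fix $\zeta\in C_0^\infty(B^+)$ with integral $1$ and put
\[
c(t)=c_*+\Pi_{\mathcal C}\int(v(t)-v(t_*))\zeta\,dx .
\]
Then $v-c$ is a local solution with gradient $Dv$. For $\varphi\in C_0^\infty(B^+)$ with $\|\varphi\|_{C^2}\le1$, let $\varphi_1=\varphi-\zeta\,\Pi_{\mathcal C}\int\varphi$. We have
\[
(v(t)-c(t),\varphi)=(v(t_*)-c_*,\varphi)-\int_{t_*}^t(G,D\PP\varphi_1)\,dt' .
\]
The extension $\tilde\varphi_1$ has mean zero in $B$, and also in the mirror image of $B$. Since $D\QQ\varphi_1$ is its convolution with a kernel homogeneous of degree $-d-1$, we get $|D\PP\varphi_1(x)|\le N(1+|x-x_0|)^{-d-2}$ in $\Hs$. Apply Lemma \ref{lem:model} to $v-c$.
\end{proof}

\section{Stokes equations in the half-space}\label{sec:6}

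Let $J=(t_1,t_2)$ be a bounded interval. We say that $A$ satisfies $(\mathrm A_\delta)$ on $J$ if \eqref{eq:ell} holds and for every standard cylinder $Q$, of any radius, there is a simple tensor $\bar A$ with
\[
\int_{Q\cap(J\times\Hs)}|A-\bar A|\le\delta|Q| .
\]
This condition is invariant under scaling, under time reversal, and under passage to the adjoint tensor.

\begin{theorem}\label{thm:half}
Let $1<s,q<\infty$, $R=I$, $A_1=0$, and $f=g=0$. There are $\delta,N>0$, depending only on $d,\nu,s,q$, with the following property. If $A$ satisfies $(\mathrm A_\delta)$ on $J$ and $F\in L_2\cap L_{s,q}$, then the energy solution of \eqref{eq:H} in $J\times\Hs$ with $u(t_1)=0$ satisfies $\|Du\|_{L_{s,q}}\le N\|F\|_{L_{s,q}}$.
\end{theorem}

\begin{proof}
We prove the following claim: if $1<q_0\le2$ and the theorem holds for the pair $(q_0,q_0)$, then it holds for all $s,q>q_0$. The energy inequality gives the pair $(2,2)$. The claim then gives all pairs $(r,r)$ with $r>2$, duality gives those with $r<2$, and the claim applied once more gives the theorem.

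By density, we may assume that $F\in Y:=L_2\cap L_{q_0}\cap L_{s,q}$. Extend $u$ and $F$ by zero to $t<t_1$. By hypothesis, $h=|Du|^{q_0}$ belongs to $L_1(\mathcal X)$. Fix $q_0<q_1<\min(s,q)$, and write $\sigma=1/q_0-1/q_1$ and $M_rv=(M|v|^r)^{1/r}$.

A ball $\mathcal Q\subset\mathcal X$ lies in $Q_{1/2}$ for a standard cylinder $Q\subset\mathcal X$ of comparable measure. By scaling, let $Q=J_0\times B^+$ have radius $1$. Take $\bar A$ from $(\mathrm A_\delta)$. Let $u_1$ be the energy solution for the tensor $\bar A$ and the force $F_1=1_Q(F+(A-\bar A)Du)$. Since $\bar A$ satisfies $(\mathrm A_0)$, the hypothesis and H\"older's inequality give, for every $X\in\mathcal Q$,
\begin{equation}\label{eq:u1}
\|Du_1\|_{L_{q_0}}+\|F_1\|_{L_{q_0}}\le NM_{q_0}F(X)+N\min\{\delta^\sigma M_{q_1}(Du)(X),\,M_{q_0}(Du)(X)\}.
\end{equation}
The difference $v=u-u_1$ satisfies the hypotheses of Lemma \ref{lem:tail} for $\bar A$, with $G=ADu+F-\bar ADu_1-F_1$. As $J_0$ has length $1$, H\"older's inequality gives
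\[
\int_{J_0}\int_\Hs\frac{|G|}{(1+|x-x_0|)^{d+2}}\,dx\,dt\le N\sum_{k\ge0}2^{-2k/q_0'}(|G|^{q_0})^{1/q_0}_{Q_{2^k}} .
\]
The factors $2^{-2k/q_0'}$ are summable because $q_0>1$. Hence for every $r<\infty$ and $X\in\mathcal Q$,
\[
\|Dv\|_{L_r(\mathcal Q)}\le N_r\big(M_{q_0}(Du)(X)+M_{q_0}F(X)\big).
\]
Thus Lemma \ref{lem:AM} applies in $L_{s/q_0,q/q_0}$ with
\[
h_1=2|Du_1|^{q_0},\qquad h_2=2|Dv|^{q_0},\qquad\mathcal G=N\big(M_{q_0}F+\delta^\sigma M_{q_1}(Du)\big)^{q_0}.
\]
It yields
\begin{equation}\label{eq:apr}
\|Du\|_{L_{s,q}}\le N\|F\|_{L_{s,q}}+N\delta^\sigma\|Du\|_{L_{s,q}} .
\end{equation}
If $A$ is itself simple, we take $\bar A=A$, and the last term does not occur.

It remains to show that $Du\in L_{s,q}$. The tensors $A_\kappa=\kappa A+(1-\kappa)I$, $0\le\kappa\le1$, satisfy $(\mathrm A_\delta)$. Let $\mathcal S_\kappa F=Du$ be the corresponding solution operators. We have just shown that $\mathcal S_0$ is bounded in $Y$. If $\delta$ is small and $\mathcal S_\kappa$ maps $Y$ into itself, then \eqref{eq:apr} bounds its norm independently of $\kappa$. Since
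\[
\mathcal S_{\kappa'}=\mathcal S_\kappa\big(I-(\kappa'-\kappa)(A-I)\mathcal S_\kappa\big)^{-1}
\]
for small $|\kappa'-\kappa|$, we reach $\kappa=1$ in finitely many steps.
\end{proof}

\begin{proposition}\label{prop:glob}
Let $q_0>1$, and let $(s_1,q_1)$ and $(s,q)$ be such that $\gamma>0$ in \eqref{eq:gamma}. There are $\delta,\eps>0$, depending only on $d$, $\nu$, and the exponents, with the following property. Let $|J|=\tau\le1$, and assume $(\mathrm A_\delta)$ on $J$ and \eqref{eq:R}. If $z\in L_{q_0}(J;X^R_{q_0})$ solves \eqref{eq:H} with zero initial value and $F,f\in L_{q_0}$, then
\[
\|z\|_{W^{0,1}_{s,q}}\le N\big(\|F\|_{L_{s,q}}+\tau^\gamma\|f\|_{L_{s_1,q_1}}\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Existence.} Fix a finite set of pairs $(a,b)\in(1,\infty)^2$ containing $(2,2)$. Let $\ell$ belong to $L_a(J;E_{b'}^*)$ for all of them. We construct one solution $y$ of
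\begin{equation}\label{eq:y}
\ddt(y,\varphi)+((A+A_1)Dy,D\varphi)=\ell(\varphi)\quad(\varphi\in X^R_{b'}),\qquad y(t_1)=0,
\end{equation}
such that $\|y\|_{L_a(J;X^R_b)}\le N\|\ell\|_{L_a(J;E^*_{b'})}$ for each pair.

First let $R=I$ and $A_1=0$. Solve $\partial_ty_0-\Delta_Vy_0=\ell$ with $y_0(t_1)=0$. By reflection and the mixed-norm estimates for the heat equation, $y_0$ has the required bounds in $L_a(J;E_b)$. Put $y=\PP y_0+y_1$, where $y_1$ is the energy solution for the force $AD\PP y_0-Dy_0$. Theorem \ref{thm:half} bounds $Dy_1$. Testing the equation with $\PP\varphi$ bounds $\partial_ty_1$ in $L_a(J;E_{b'}^*)$, and Lemma \ref{lem:emb} then bounds $y_1$.

In general, let $\mathcal U=(\PP+\QQ_R)^{-1}=I+O(\eps)$ on $E_{b'}$. It maps $X_{b'}$ onto $X^R_{b'}$, with inverse $\PP$. Indeed, $\mathcal U^{-1}=\PP$ on $X^R_{b'}$. Conversely, $(\PP+\QQ_R)\varphi\in X_{b'}$ gives $\QQ\QQ_R\varphi=0$, so $\QQ_R\varphi=(\QQ_R-\QQ)\QQ_R\varphi$ and $\QQ_R\varphi=0$. For $v\in X_b$ and $\psi\in X_{b'}$ we therefore have $(\PP_Rv,\mathcal U\psi)=(v,\psi)$. So $y=\PP_Rv$ solves \eqref{eq:y} if
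\[
\ddt(v,\psi)+((A+A_1)D\PP_Rv,D\mathcal U\psi)=\ell(\mathcal U\psi)\quad\text{for all }\psi\in X_{b'} .
\]
The bilinear form here differs from $(ADv,D\psi)$ by at most $N\eps\|v\|_{W^1_b}\|\psi\|_{W^1_{b'}}$. A Neumann series, convergent for each pair, gives $v$.

\emph{Step 2. Duality.} Let $H,h\in C_0^\infty(J\times\Hs)$ and $\Lambda=\|H\|_{L_{s',q'}}+\|h\|_{L_{s',q'}}$. Apply Step 1 to the backward adjoint problem with $\ell(\varphi)=(H,D\varphi)+(h,\varphi)$ and the pairs $(2,2)$, $(q_0',q_0')$, $(s',q')$. Its solution satisfies $\|Dy\|_{L_{s',q'}}\le N\Lambda$, and $\|y\|_{L_{s_1',q_1'}}\le N\tau^\gamma\Lambda$ by Lemma \ref{lem:emb}. Since $z$ and $y$ lie in dual classes, we may test each equation with the other solution after mollification in time. This gives
\[
\int_J\big((Dz,H)+(z,h)\big)\,dt=\int_J\big((f,y)-(F,Dy)\big)\,dt,
\]
and the estimate follows.
\end{proof}

\section{Boundary gradient estimates and solvability}\label{sec:7}

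\begin{proof}[Proof of Theorem \ref{thm:A}]
By a covering argument, it suffices to work near one point of the closure of $\wQ_{\rho/2}$, at as small a scale as we wish. Near a boundary point we flatten as in Subsection \ref{sub:flat}. Near an interior point we take $R=I$ and a ball contained in a half-space. So we may assume that $u$ solves \eqref{eq:H} in a standard cylinder $Q$ of radius $1$, with \eqref{eq:R} and \eqref{eq:low}. If $q_0=s=q=2$, Proposition \ref{prop:loc} finishes the proof.

In general, we choose the scale so small that Assumption \ref{as} applies to all radii up to a large multiple of $\delta^{-1/2}$. A cylinder of radius greater than $\delta^{-1/2}$ has a fraction at most $\delta$ of its measure in any time interval of length at most $1$. Hence the transformed tensor satisfies $(\mathrm A_{N\delta})$, $N=N(d,\nu)$, on every such interval. So do its dilates with factors at most $1$. Proposition \ref{prop:glob} therefore gives \eqref{eq:G}. By Proposition \ref{prop:loc}, it remains to show that $u\in W^{0,1}_{s,q}$ locally, provided that $u\in L_{s,1}$ and $\Phi\in L_{s,q}$.

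We decrease $q_0$ so that $q_0\le\min(s,q)$ and $q_0<d/(d-1)$. Then $\|u\|_{-1,q_0}\le N\|u\|_1$. Join $(q_0,q_0)$ to $(s,q)$ by finitely many pairs $(s_j,q_j)$, raising first the time exponent and then the space exponent, so that $\gamma>0$ at each step. Suppose that $u\in W^{0,1}_{s_j,q_j}$ locally, and apply Lemma \ref{lem:loc} in an arbitrary smaller standard cylinder.

We first see that $u\in L_{s_{j+1},q_{j+1}}$ locally. If the space exponent is raised, this is the Sobolev embedding. If the time exponent is raised, then $q_j=q_0$. In this case $\vartheta w\in L_{s_{j+1},q_0}$ by \eqref{eq:wt} and Lemma \ref{lem:emb}, while $\eta u-w\in L_{s,q_0}$ by \eqref{eq:w0}.

Now \eqref{eq:data} gives $F_1\in L_{s_{j+1},q_{j+1}}$ and $f_1\in L_{s_j,q_j}$ in each smaller cylinder. By Proposition \ref{prop:glob}, $\vartheta w\in W^{0,1}_{s_{j+1},q_{j+1}}$. By \eqref{eq:w1}, the same holds for $\vartheta\eta u$. This completes the induction.
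\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For an admissible $\varphi\in W^1_{q'}(\Omega)$, solve $\Delta\chi=\Div\varphi$, with $\partial_n\chi=0$ on $\partial\Omega$ if $V=n^\perp$ and $\chi=0$ on $\partial\Omega$ if $n\in V$. Then $\|\nabla\chi\|_{W^1_{q'}}\le N\|\Div\varphi\|_{q'}$. The field $\nabla\chi$ is admissible and orthogonal to all admissible divergence-free fields.

Let $u\in W^{0,1}_{s,q}$ be a weak solution with zero initial value. Define $p$ by
\[
(p,\Div\varphi)=\fa(u,\nabla\chi)+(F,D^2\chi),
\]
with mean zero if $V=n^\perp$. Then $\|p\|_q\le N(\|u\|_{W^1_q}+\|F\|_q)$, and testing with $\varphi-\nabla\chi$ gives \eqref{eq:pair}. In particular,
\[
\|u(t)\|_{W^{-1}_q}\le N\int_0^t(\|u\|_{W^1_q}+\|F\|_q)\,dt' .
\]
Put $y(t)=\|u\|^s_{L_s(0,t;W^1_q)}$. Theorem \ref{thm:A}, a covering, and Ehrling's lemma give
\[
y(t)\le N\|u\|^s_{L_s(0,t;W^{-1}_q)}+N\|F\|^s_{L_{s,q}}\le N\int_0^ty\,dt'+N\|F\|^s_{L_{s,q}} .
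\]
Gronwall's lemma proves \eqref{eq:glob} and uniqueness. For $F\in C_0^\infty$, the energy solution lies in $L_{\infty,2}$, and hence in $W^{0,1}_{s,q}$ by Theorem \ref{thm:A}. Existence for general $F$ follows by density.
\end{proof}

\section{Necessity of the condition on the boundary}\label{sec:8}

Here $A$ and $K$ are independent of $t$, and we do not assume \eqref{eq:star}. Call $x_0\in\Gamma$ \emph{closed} if $V\subset n^\perp$ near $x_0$, and \emph{open} if $V(x_0)\not\subset n(x_0)^\perp$. Such points are dense in $\Gamma$, and the set on which \eqref{eq:star} holds is closed in $\Gamma$. So it suffices to prove that $V=n^\perp$ at closed points and $n\in V$ at open points. We use the normalization and the map $\Psi$ of Subsection \ref{sub:flat}, and write $\Omega_r=\Omega\cap B_r$ and $\Gamma_r=\Gamma\cap B_r$.

\begin{lemma}\label{lem:osc}
Let $x_0$ be closed (respectively, open), let $\phi_0$ be a harmonic polynomial that is even (respectively, odd) in $x_d$, and let $\kappa>0$. If the dilation factor is small enough, the following hold.
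\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There is a harmonic $\phi\in W^2_{2d}(\Omega_1)$ with $|\nabla\phi-\nabla\phi_0|\le\kappa$ in $\Omega_1$ and $\partial_n\phi=0$ (respectively, $\phi=0$) on $\Gamma_1$.
\item For large $\lambda$ there are complex fields $U_\lambda\in W^1_2(\Omega_1)$ such that the real and imaginary parts of $e^{i\lambda t}U_\lambda$ are weak solutions in $\R\times\Omega_1$ with zero data, and $U_\lambda\to\nabla\phi$ in $L_2(\Omega_1)$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the matrix $R$ that Subsection \ref{sub:flat} assigns to the tangent bundle. In $B_3\cap\Hs$, the operator $\Div(RR^T\nabla)$ is $\jmath$ times the transformed Laplacian. Let $\eta$ be a radial cutoff equal to $1$ on $B_2$. With the projection $\QQ$ of case (N) (respectively, (D)), put
\[
\nabla\hat\phi=\big(I+\QQ(RR^T-I)\big)^{-1}\nabla(\eta\phi_0)\in E^0_{2d} .
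\]
Then $\Div(RR^T\nabla\hat\phi)=\Delta(\eta\phi_0)=0$ in $B_2\cap\Hs$, and $\|\nabla\hat\phi-\nabla(\eta\phi_0)\|_{W^1_{2d}}\le N\eps$. By the Sobolev embedding, $\phi=\hat\phi\circ\Psi^{-1}$ has the stated properties after subtraction of a constant.

(ii) The domain $\Omega_1$ is Lipschitz. Let $\mathcal V$ be the space of divergence-free fields in $W^1_2(\Omega_1)$ that are admissible on $\Gamma_1$, with no condition on the spherical part of the boundary. Let $\mathcal H$ be its closure in $L_2$. We claim that $\nabla\phi\in\mathcal H$.

A field orthogonal to $\mathcal V$ has the form $\nabla\chi$ with $\chi\in W^1_2(\Omega_1)$. Let $\Xi$ be the spherical part of $\partial\Omega_1$, together with $\Gamma_1$ if $x_0$ is open. Every Lipschitz function $h$ with mean zero and compact support in $\Xi$ is the normal trace of a field in $\mathcal V$. To see this, take the boundary values $hn$ on the sphere and $h\Pi_Vn/|\Pi_Vn|^2$ on the part of $\Gamma_1$ in $\Xi$, and extend them as a divergence-free field. Therefore $\chi$ is constant on $\Xi$, and we may take it to be zero there. Then $(\nabla\phi,\nabla\chi)=\int_{\partial\Omega_1}\chi\,\partial_n\phi=0$, which proves the claim.

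By Korn's inequality and the trace inequality, $\fa$ defines an m-sectorial operator $\mathcal A$ in the complexification of $\mathcal H$. Hence
\[
U_\lambda=i\lambda(i\lambda+\mathcal A)^{-1}\nabla\phi\to\nabla\phi\quad\text{in }L_2(\Omega_1).
\]
For $\varphi\in\mathcal V$ supported in $B_1$, we have $i\lambda(U_\lambda,\varphi)+\fa(U_\lambda,\varphi)=i\lambda(\nabla\phi,\varphi)$. The right-hand side vanishes, because $\phi\,\varphi\cdot n=0$ on $\Gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) The assumed estimate bounds $U_\lambda$ in $W^1_q(\Omega_{1/2})$. So $U_\lambda\to\nabla\phi$ weakly in this space, and $\nabla\phi\in V$ on $\Gamma_{1/2}$. Since $\nabla\phi$ is continuous and $\kappa$ is arbitrary, $\nabla\phi_0(0)\in V(0)$. Take $\phi_0=x_j$ with $j<d$ at a closed point, and $\phi_0=x_d$ at an open point.

(ii) Let $\mathcal H$ now be the $L_2$ closure of the admissible divergence-free fields in $W^1_2(\Omega)$, and let $\mathcal A$ be the operator of $\fa$ in $\mathcal H$. Let $\varphi\in W^1_2\cap W^1_{q'}(\Omega)$ be admissible, and let $w$ be its orthogonal projection to $\mathcal H$. We show that $w$ is admissible.

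Fix $0\ne c\in C_0^\infty(0,1)$. For $h<T$ put $c_h(t)=c(t/h)$ and
\[
W(t)=-\int_t^he^{-(t'-t)\mathcal A^*}c_h'(t')w\,dt',\qquad0<t<h .
\]
Then $-\partial_tW+\mathcal A^*W=-c_h'w$ and $W(h)=0$. For $F\in C_0^\infty((0,h)\times\Omega)$ with energy solution $u$, \eqref{eq:pair} and \eqref{eq:glob} give
\[
\Big|\int_0^h(F,DW)\,dt\Big|=\Big|\int_0^hc_h'(u,\varphi)\,dt\Big|\le N\|c_h\|_{L_{s'}}\|F\|_{L_{s,q}}\|\varphi\|_{W^1_{q'}} .
\]
Thus the admissible fields $t\mapsto W(ht)$ have gradients bounded in $L_{s',q'}((0,1)\times\Omega)$. As $h\to0$, they converge to $c(t)w$ in $C([0,1];L_2)$. Hence $w\in W^1_{q'}(\Omega)$, and $w$ is admissible.

Now let $\eta\in C_0^\infty(B_{1/2})$ be radial and equal to $1$ near $0$. Put $\chi=(\eta y_j)\circ\Psi^{-1}$, with $j<d$ at a closed point and $j=d$ at an open point. Then $\chi\in C^{1,1}$, $\nabla\chi(0)=e_j$, and $\partial_n\chi=0$ (respectively, $\chi=0$) on $\partial\Omega$. In both cases $\nabla\chi\perp\mathcal H$.

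Choose $\varphi$ with $\Div\varphi=\Delta\chi$ and boundary values $0$ (respectively, $\partial_n\chi\,\Pi_Vn/|\Pi_Vn|^2$). It is admissible, and it can be taken in $W^1_2\cap W^1_{q'}$. The field $\varphi-\nabla\chi$ is divergence-free with zero normal trace, so it lies in $\mathcal H$ and equals $w$. Therefore $\nabla\chi=\varphi-w$ is admissible, and $e_j\in V(0)$.
\end{proof}

\section{Higher derivatives}\label{sec:9}

This section proves Theorem \ref{thm:D}. The case $k=1$ follows from Theorems \ref{thm:A} and \ref{thm:C}. We may therefore assume \eqref{eq:star} and $k\ge2$.

\subsection{Necessity}
Suppose that \eqref{eq:k} holds. The fields of Lemma \ref{lem:osc} then converge to $\nabla\phi$ weakly in $W^k_q(\Omega_{1/2})$. They satisfy $i\lambda U_\lambda-\Delta U_\lambda+\nabla p_\lambda=0$ with $p_\lambda\in W^{k-1}_q(\Omega_{1/2})$. An integration by parts shows that \eqref{eq:BC} holds in the sense of traces, after a constant is added to $p_\lambda$. Its components along $V\cap n^\perp$ do not contain the pressure and pass to the limit:
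\begin{equation}\label{eq:lim}
\tau\cdot\big((1+\theta)D^2\phi\,n+K\nabla\phi\big)=0\quad\text{on }\Gamma_{1/2}\text{ for }\tau\in V\cap n^\perp .
\end{equation}

Let $V=n^\perp$. Differentiating $\partial_n\phi=0$ along $\tau$ gives $\tau\cdot D^2\phi\,n=-\tau\cdot S\nabla\phi$. So $\Pi_VK-(1+\theta)S$ annihilates $\nabla\phi(0)$. Taking $\phi_0=x_j$, $j<d$, and letting $\kappa\to0$, we get $\Pi_VK=(1+\theta)S$ on $V$ at every point. Thus $m=\infty$.

Let $n\in V$. Then $\nabla\phi=\psi n$ on $\Gamma_1$, where $\psi=\partial_n\phi$. Take $\phi_0=x_d(1+8x_1)$. Then $\psi$ is uniformly close to $-(1+8x_1)$. In particular, it is negative at $0$ and positive where $x_1<-1/5$.

If $\dim V\ge2$, choose a smooth unit section $\tau$ of $V\cap n^\perp$, and choose the axes so that $\tau(0)=e_1$. Then \eqref{eq:lim} reads
\[
(1+\theta)\partial_\tau\psi+(\tau\cdot Kn)\psi=0 .
\]
So $\psi$ cannot change sign on the integral curve of $\tau$ through $0$. This curve is close to the $x_1$-axis, which is a contradiction. Hence $V=\R n$ and $m\ge2$.

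Finally let $V=\R n$ and $k\ge3$. For a divergence-free field $U$ that is normal on $\Gamma$, we have $n\cdot DU\,n=-(\tr S)\,U\cdot n$. So \eqref{eq:BC} gives $p_\lambda=\beta\,U_\lambda\cdot n$ on $\Gamma_{1/2}$. The tangential part of the equation on $\Gamma_{1/2}$ then reads
\[
\tau\cdot\Delta U_\lambda=\partial_\tau(\beta\,U_\lambda\cdot n)\quad\text{for all }\tau\perp n .
\]
In the limit, $\partial_\tau(\beta\psi)=0$, so $\beta\psi$ is constant on $\Gamma_{1/2}$. Since $\psi$ vanishes somewhere but not at $0$, we get $\beta(0)=0$. The point was arbitrary, so $m=\infty$.

\subsection{Sufficiency}
Let $m\ge2$ and $F=0$. We identify vector fields with $1$-forms. If $V=n^\perp$, we use the absolute conditions $\iota_n\psi=0$, $\iota_n\dd\psi=0$ for forms $\psi$. If $V=\R n$, we use the relative conditions $n\wedge\psi=0$, $n\wedge\dd^*\psi=0$. We need three classical facts on a smooth bounded domain.
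\begin{enumerate}[label=(\alph*)]
\item The heat equation for $1$-forms with either condition, zero initial value, and a right-hand side in $L_{s,q}$ has a solution in $W^{0,2}_{s,q}$ with time derivative in $L_{s,q}$, together with the corresponding estimate \cite[Chapter 6]{PS}.
\item Let a $2$-form $\omega\in L_1(\wQ_\rho)$ satisfy $\int(\omega,\partial_t\psi+\Delta\psi)\,dt=0$ for all smooth $\psi$ that are supported in $Q_\rho$ and satisfy the boundary condition. Then every $C^k$ norm of $\omega$ in a smaller cylinder is at most $N\|\omega\|_{L_1(\wQ_\rho)}$. This follows by testing with a cutoff, with zero normal derivative, of the heat kernel of \cite{RS}, which is smooth up to the boundary away from its pole.
\item If $z\in W^1_q$ is tangential on the boundary, or normal on the boundary, then $\|z\|_{W^{k+1}_q}\le N(\|\dd z\|_{W^k_q}+\|\Div z\|_{W^k_q}+\|z\|_q)$ \cite[Chapter 2]{Sc}.
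\end{enumerate}

By Theorem \ref{thm:A}, the norm of $u$ in $W^{0,1}_{s,q}(\wQ_{3\rho/4})$ is already controlled. For a smooth admissible divergence-free test field $\varphi$,
\[
(Du^T,D\varphi)=\int_\Gamma n\cdot(u\cdot\nabla)\varphi .
\]
This equals $-\int_\Gamma Su\cdot\varphi$ if $V=n^\perp$, and $-\int_\Gamma(\tr S)(u\cdot n)(\varphi\cdot n)$ if $V=\R n$. Since $(ADu,D\varphi)=(\dd u,\dd\varphi)+(1+\theta)(Du^T,D\varphi)$, the weak formulation becomes
\begin{equation}\label{eq:hodge}
\ddt(u,\varphi)+(\dd u,\dd\varphi)=(f_*,\varphi).
\end{equation}
Here $f_*=f$ if $m=\infty$. If $m=2$, then $f_*=f-\nabla(\beta\,u\cdot n)$, with $\beta$ and $n$ extended smoothly. In both cases $f_*$ is controlled in $L_{s,q}(\wQ_{3\rho/4})$.

Let $u_1$ be the solution given by (a) for the right-hand side $1_{\wQ_{3\rho/4}}f_*$. It also satisfies \eqref{eq:hodge} in $\wQ_{3\rho/4}$. Put $\omega=\dd(u-u_1)$, and let $\psi$ be a test form as in (b), supported in $Q_{3\rho/4}$. Then $\varphi=\dd^*\psi$ is admissible and divergence-free, because $\iota_n\chi=0$ on $\Gamma$ implies $\iota_n\dd^*\chi=0$ on $\Gamma$ for any form $\chi$. The same fact and the boundary conditions give
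\[
(u-u_1,\dd^*\psi)=(\omega,\psi),\qquad(\omega,\dd^*\dd\psi)=0 .
\]
Thus \eqref{eq:hodge} shows that $\omega$ satisfies the hypothesis of (b). Hence $\dd u=\dd u_1+\omega$ is controlled in $W^{0,1}_{s,q}$ in a smaller cylinder. Applying (c) to a cutoff of $u$ proves the estimate of order two.

If $m=\infty$ and $f=g=0$, then $u_1=0$, and (b) controls all derivatives of $\dd u$. Repeated use of (c) with cutoffs gives \eqref{eq:k} for every $k$. This completes the proof of Theorem \ref{thm:D}. \qed

\begin{thebibliography}{99}

\bibitem{AM} P.~Auscher and J.~M.~Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I: General operator theory and weights}, Adv. Math. \textbf{212} (2007), 225--276.

\bibitem{BKP} D.~Bothe, M.~K\"ohne, and J.~Pr\"uss, \emph{On a class of energy preserving boundary conditions for incompressible Newtonian flows}, SIAM J. Math. Anal. \textbf{45} (2013), 3768--3822.

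\bibitem{BMR} M.~Bul\'{\i}\v cek, J.~M\'alek, and K.~R.~Rajagopal, \emph{Navier's slip and evolutionary Navier--Stokes-like systems with pressure and shear-rate dependent viscosity}, Indiana Univ. Math. J. \textbf{56} (2007), 51--85.

\bibitem{CP} L.~A.~Caffarelli and I.~Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{CK1} T.~Chang and K.~Kang, \emph{On Caccioppoli's inequalities of Stokes equations and Navier--Stokes equations near boundary}, J. Differential Equations \textbf{269} (2020); arXiv:1806.02516.

\bibitem{CK2} T.~Chang and K.~Kang, \emph{Local regularity near boundary for the Stokes and Navier--Stokes equations}, arXiv:2110.07162.

\bibitem{CSTY} C.-C.~Chen, R.~M.~Strain, T.-P.~Tsai, and H.-T.~Yau, \emph{Lower bounds on the blow-up rate of the axisymmetric Navier--Stokes equations II}, Comm. Partial Differential Equations \textbf{34} (2009), 203--232.

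\bibitem{CLT1} H.~Chen, S.~Liang, and T.-P.~Tsai, \emph{Gradient estimates for the non-stationary Stokes system with the Navier boundary condition}, Commun. Pure Appl. Anal. \textbf{23} (2024).

\bibitem{CLT2} H.~Chen, S.~Liang, and T.-P.~Tsai, \emph{Poisson kernel and blow-up of the second derivatives near the boundary for Stokes equations with Navier boundary condition}, arXiv:2406.15995.

\bibitem{CLT3} H.~Chen, S.~Liang, and T.-P.~Tsai, \emph{The local regularity theory for the Stokes and Navier--Stokes equations near the curved boundary}, arXiv:2510.13028.

\bibitem{CM} M.~Costabel and A.~McIntosh, \emph{On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010), 297--320.

\bibitem{DK11a} H.~Dong and D.~Kim, \emph{On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 889--941.

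\bibitem{DK11b} H.~Dong and D.~Kim, \emph{Parabolic and elliptic systems in divergence form with variably partially BMO coefficients}, SIAM J. Math. Anal. \textbf{43} (2011), 1075--1098.

\bibitem{DK18} H.~Dong and D.~Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5081--5130.

\bibitem{DKP} H.~Dong, D.~Kim, and T.~Phan, \emph{Boundary Lebesgue mixed-norm estimates for non-stationary Stokes systems with VMO coefficients}, Comm. Partial Differential Equations \textbf{47} (2022); arXiv:1910.00380.

\bibitem{DKw1} H.~Dong and H.~Kwon, \emph{Interior and boundary mixed norm derivative estimates for nonstationary Stokes equations}, arXiv preprint, 2023.

\bibitem{DKw2} H.~Dong and H.~Kwon, \emph{Nonstationary Stokes equations on a domain with curved boundary under slip boundary conditions}, arXiv:2408.17321.

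\bibitem{DP} H.~Dong and T.~Phan, \emph{Mixed-norm $L_p$-estimates for non-stationary Stokes systems with singular VMO coefficients and applications}, J. Differential Equations \textbf{276} (2021), 342--367.

\bibitem{Ka} K.~Kang, \emph{Unbounded normal derivative for the Stokes system near boundary}, Math. Ann. \textbf{331} (2005), 87--109.

\bibitem{KS} H.~Koch and V.~A.~Solonnikov, \emph{$L_p$-estimates for a solution to the nonstationary Stokes equations}, J. Math. Sci. \textbf{106} (2001), 3042--3072.

\bibitem{Kr} N.~V.~Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations \textbf{32} (2007), 453--475.

\bibitem{PS} J.~Pr\"uss and G.~Simonett, \emph{Moving interfaces and quasilinear parabolic evolution equations}, Birkh\"auser, 2016.

\bibitem{RS} D.~B.~Ray and I.~M.~Singer, \emph{$R$-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. \textbf{7} (1971), 145--210.

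\bibitem{Sc} G.~Schwarz, \emph{Hodge decomposition---a method for solving boundary value problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem{SS} G.~Seregin and V.~\v Sver\'ak, \emph{On a bounded shear flow in half-space}, Zap. Nauchn. Sem. POMI \textbf{385} (2010), 200--205.

\bibitem{Se} J.~Serrin, \emph{On the interior regularity of weak solutions of the Navier--Stokes equations}, Arch. Rational Mech. Anal. \textbf{9} (1962), 187--195.

\bibitem{Si} L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\bibitem{To} P.~Tolksdorf, \emph{A non-local approach to the generalized Stokes operator with bounded measurable coefficients}, arXiv:2011.13771.

\bibitem{W} J.~Wolf, \emph{On the local pressure of the Navier--Stokes equations and related systems}, arXiv:1611.01482.

\end{thebibliography}

\end{document}
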